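# A short proof of the orientation theorem for non-compact Calabi–Yau fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpov, extending work of Joyce–Upmeier and Bojko, constructed orientations on the stack of compactly supported perfect complexes on an algebraic or analytic Calabi–Yau fourfold, under a condition on $H^3_c$. We give a short proof of this theorem. The topological half rests on one lemma about divisibility by the Hopf element. The comparison with Serre duality is done by Hodge theory, after a rescaling that turns the Dolbeault differential into a bundle map outside a compact set.

## 1. Introduction

Let $X$ be a complex manifold or a smooth complex variety of dimension four, with a nowhere vanishing holomorphic (respectively algebraic) 4-form $\omega$. It need not be compact, Kähler or quasi-projective. Let $\mathcal M_X$ be the derived stack of compactly supported perfect complexes on $X$.

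For a family $\mathcal E$ over $T$, put $\mathcal A=R\pi_*R\mathcal Hom(\mathcal E,\mathcal E)$. Serre duality gives an isomorphism $Q:(\det\mathcal A)^{\otimes2}\to\mathcal O_T$. The local trivializations $o$ of $\det\mathcal A$ with $o^{\otimes 2}=Q$ form a double cover $O^\omega\to\mathcal M_X$. An *orientation* is a section of this cover.

Put $\kappa=c_2-c_1^2$. Flag structures are recalled in §2.1.

**Theorem** ([K, Theorem 1.1]). *Suppose that*
$$\int_X\bar\alpha\smile \mathrm{Sq}^2\bar\alpha=0\quad\text{for all }\alpha\in H^3_c(X;\mathbb Z),\tag{$*$}$$
*where $\bar\alpha$ is the reduction modulo 2.*

*(a) $X$ has flag structures natural at zero, and each of them determines an orientation of $\mathcal M_X$.*

*(b) If $\xi\in K^0_c(X)$ and $\kappa(\xi)=0$ in $H^4_c(X;\mathbb Z)$, then the orientation of the substack of complexes of class $\xi$ is independent of that flag structure. These canonical orientations are compatible with extension by zero along open embeddings preserving the 4-forms.*

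**Conventions.** As in [JU, K], "canonical" presupposes finitely many sign conventions, fixed once for all $X$. Ours are chosen in Propositions 4 and 6. Every choice works, and we do not match ours against those of [K].

If $X$ has compact components, we order them, orient the structure sheaf of each, and require open embeddings to respect these data. This is the choice made in [JU, Theorem 1.3(b)]; it is left implicit in [K]. It cannot be dropped from the last sentence of (b). Indeed, an antisymplectic involution of the Hilbert square of a K3 surface preserves $\omega$ but acts by $-1$ on $\det H^*(X,\mathcal O_X)$.

### Previous work and what is new

Joyce and Upmeier [JU] proved the projective case, using the comparison with gauge theory in [CGJ]. Bojko [Bo] proved orientability for quasi-projective $X$ satisfying $(*)$.

The only previous proof of the full theorem that I know is Karpov's. It uses the spin bordism computations of [JU] for $BSU(m)$, $BE_8$, $K(\mathbb Z,4)$ and loop spaces, and a chain of homomorphisms linking $U(m)$ to $E_8$. It compares holomorphic and topological orientations through Blanc's K-theory and motivic methods in the algebraic case, and through Levy's Riemann–Roch machinery in the analytic case.

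What is new here is the proof.

* Lemma 1 replaces the bordism tables and $E_8$. It gives both the existence of flag structures and the factorization through $\kappa$.
* The rescaling (5) gives one elementary comparison with Serre duality, for algebraic and analytic $X$ alike. Harmonic forms become compactly supported, so excision is immediate.

Defining topological orientations by $KO$-pushforward is taken from [K]. Reducing mod 2 indices in dimension nine to parities in dimension eight appears in [JU, §19.3] and in work on anomalies [LY, ST]. The real structure on the Dolbeault complex is standard [CGJ]. Differentials of the shape (5) were studied by Monnier [M]. The estimate in Lemma 5 follows Witten and Gromov–Lawson, and the spectral description of determinants follows Quillen and Bismut–Gillet–Soulé.

### Results used

Besides textbook material we use the following.

**(A)** The map $MSpin\to ko$ is 8-connected [ABP]. There is Wood's cofibre sequence $\Sigma ko\xrightarrow{\eta}ko\to ku$; see [BG].

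**(B)** On a closed spin 8-manifold, the index of a family of real twisted Dirac operators is the $KO$-pushforward of the twisting class [AS].

**(C)** On a complex manifold, consider perfect complexes with local free resolutions of uniformly bounded ranks and degrees. Each has a *model*: a finite $\mathbb Z$-graded smooth bundle $V$ with a degree one $\bar\partial$-superconnection
$$A=v+\nabla''+a_2+\cdots,\qquad A^2=0,$$
such that $(\Omega^{0,*}(V),A)$ represents the complex. Morphisms in the derived category are homotopy classes of closed morphisms of models, and derived pullback is pullback of models. Locally, a model is isomorphic to the Dolbeault complex of a complex of holomorphic bundles with differential $v$. See [Bl, Lemma 4.5], [CHL, Theorem 8.3] and the summary in [W, §2].

## 2. Topology

In §§2–3, $X$ is any spin 8-manifold. We write $\tilde\Omega_*$ for reduced spin bordism and $\mathrm{Map}_c$ for maps equal to the base point outside a compact set.

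### 2.1. Flag structures

For a pointed space $Y$, let $\mathcal B(Y)$ be the bordism groupoid of compact spin 8-manifolds with a map to $Y$ sending the boundary to the base point. By Pontryagin–Thom it is the fundamental groupoid of $\Omega^{\infty+8}(MSpin\wedge Y)$. Thus $\pi_0=\tilde\Omega_8(Y)$ and $\pi_1=\tilde\Omega_9(Y)$, and the symmetry of $x\otimes x$ is $\eta x$.

An *orientation functor* $L$ is a symmetric monoidal functor from $\mathcal B(Y)$ to $\mathbb Z_2$-graded $\mathbb Z_2$-torsors. It induces homomorphisms $p_L:\tilde\Omega_8(Y)\to\mathbb Z_2$ and $w_L:\tilde\Omega_9(Y)\to\mathbb Z_2$. The Koszul sign rule gives
$$w_L(\eta x)=p_L(x).\tag{1}$$

The functor $L$ restricts to a double cover $L_X$ of $\mathrm{Map}_c(X,Y)$, compatibly with open spin embeddings. The fibre over the constant map has a distinguished point. The monodromy along a loop $f:X\times S^1\to Y$ is $w_L[X\times S^1,f]$, where $S^1$ has the bounding spin structure.

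The functor $H$ on $\mathcal B(K(\mathbb Z,4))$ used in [JU, K] is specified by its values on generators, with $p_H(\zeta_2)=1$ and $p_H(\zeta_3)=0$. In other words (compare [JU, Theorem 1.1(c)]),
$$p_H[M,a]=\int_M a^2 \pmod 2.$$
This is all we use about $H$. A *flag structure* is a section of $H_X$. It is *natural at zero* if it passes through the distinguished point.

**Lemma 1.** *Let $Y$ be simply connected, let $n\le9$, and suppose $\tilde H_{n-2k}(Y;\mathbb Z)=0$ for all $k\ge1$. Then every class in $\tilde\Omega_n(Y)$ with zero image in $H_n(Y;\mathbb Z)$ is a multiple of $\eta$.*

*Proof.* By (A), $\tilde\Omega_m(Y)=\widetilde{ko}_m(Y)$ for $m\le 9$, and
$$\tilde\Omega_{n-1}(Y)\xrightarrow{\ \eta\ }\tilde\Omega_n(Y)\longrightarrow\widetilde{ku}_n(Y)\tag{2}$$
is exact. By the Atiyah–Hirzebruch spectral sequence, $\widetilde{ku}_n(Y)$ injects into $H_n(Y;\mathbb Z)$. ∎

**Proposition 2.** *If $(*)$ holds, then $X$ has a flag structure natural at zero.*

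*Proof.* We must show that $H_X$ has no monodromy. Put $K=K(\mathbb Z,4)$. A loop in $\mathrm{Map}_c(X,K)$ is a compactly supported map $(a,\alpha)$ from $X$ to the free loop space $\mathcal LK\simeq K\times K(\mathbb Z,3)$.

Crossing with the bounding circle defines $\tau:\tilde\Omega_n(\mathcal LK)\to\tilde\Omega_{n+1}(K)$. It vanishes on the direct summand of constant loops. So it factors through $\tilde\Omega_n(Y)$, where
$$Y=\mathcal LK/K\simeq K_+\wedge K(\mathbb Z,3).$$
Our loop gives a class $x\in\tilde\Omega_8(Y)$, and its monodromy is $w_H(\tau x)$.

The integral homology of $K(\mathbb Z,3)$ in degrees $3,\dots,8$ is $\mathbb Z,0,\mathbb Z_2,0,\mathbb Z_3,\mathbb Z_2$. The last group is detected by $\bar\iota\smile\mathrm{Sq}^2\bar\iota$, where $\iota$ is the fundamental class. Also $H_5(K)=0$. By Künneth, $\tilde H_{2k}(Y)=0$ for $k\le3$ and $H_8(Y)=H_8(K(\mathbb Z,3))$.

Hence $(*)$ and Lemma 1 give $x=\eta y$ for some $y=[N^7,(a',\alpha')]$. By (1), with $s$ the generator of $H^1(S^1)$,
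$$w_H(\tau x)=p_H(\tau y)=\int_{N\times S^1}(a'+\alpha's)^2=2\int_Na'\alpha'=0\pmod 2.\qquad∎$$

### 2.2. The adjoint class

A real or complex *cocycle* on $X$ is a $\mathbb Z_2$-graded bundle $V$ with a metric and an odd self-adjoint endomorphism $\phi$ whose *support*, the set where $\phi$ is not invertible, is compact.

We use cocycles, modulo summands with invertible $\phi$, as points of $\mathrm{Map}_c(X,\mathbb Z\times BU)$ or $\mathrm{Map}_c(X,\mathbb Z\times BO)$. Recall how this works. After adding an invertible summand, $V^{\rm odd}=\mathbb C^n$. Choose $g:V^{\rm ev}\to\mathbb C^n$, injective on the support and zero outside a small neighbourhood of it. The image of $(\phi,g)$ is then a compactly supported map to the Grassmannian of $\mathbb C^n\oplus\mathbb C^n$. The choices become contractible as $n\to\infty$.

For a complex cocycle $(V,\phi)$ with grading operator $\epsilon$, define on $\mathrm{End}\,V$
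$$\Phi y=\phi y-\epsilon y\phi,\qquad
\sigma y=\begin{cases}y^*&\text{on }\mathrm{End}\,V^{\rm ev},\\-y^*&\text{on the other three blocks.}\end{cases}\tag{3}$$
The operator $\Phi$ is odd and self-adjoint, commutes with $\sigma$, and satisfies $\Phi^2y=\phi^2y+y\phi^2$. So the fixed part of $\sigma$ is a real cocycle $\mathrm{Ad}\,V$ with the same support. This defines a map $\mathrm{Ad}:BU\to BO$.

Write $r$ for realification. The block decomposition gives
$$\mathrm{Ad}(\xi)\otimes\mathbb C=\xi\bar\xi,\qquad \mathrm{Ad}(\xi+\xi')=\mathrm{Ad}\,\xi+\mathrm{Ad}\,\xi'+r(\bar\xi\xi'),$$
and $\mathrm{Ad}(L-1)=-r(L-1)$ for a line bundle $L$.

Let $b:H^8_c(X;\mathbb Z)\to KO_c(X)$ send the generator of each component to the Bott class of index one supported in a ball.

**Lemma 3.** *Let $\xi\in K_c(X)$ have rank zero. Put $\ell=(\det\xi)^{-1}-1$ and $\psi(\xi)=\ell-\bar\xi\ell$. Then*
$$\mathrm{Ad}\,\xi=r(\psi(\xi))+b(\kappa(\xi)^2).$$

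*Proof.* The class $\xi'=\xi+\ell$ has $c_1=0$ and $c_2=\kappa(\xi)$. The identities above give $\mathrm{Ad}\,\xi=r(\psi(\xi))+\mathrm{Ad}\,\xi'$.

The space $BSU$ is 3-connected, $H^4(BSU)=\mathbb Z$, and on $BSU$ we have $\mathrm{ch}(\xi'\bar\xi')=c_2^2+\cdots$. So $w_1$, $w_2$ and $p_1/2$ of $\mathrm{Ad}$ vanish there. Thus $\mathrm{Ad}|_{BSU}$ lifts to the 7-connected cover of $BO$. Since $\dim X=8$, the class $\mathrm{Ad}\,\xi'$ lies in the image of $b$, and its Chern character identifies it as $b(\kappa(\xi)^2)$. ∎

The map $MSpin\wedge BO\to KO\wedge KO\to KO$ gives a symmetric monoidal functor from $\mathcal B(BO)$ to the fundamental groupoid of $\Omega^{\infty+8}KO=\mathbb Z\times BO$. Taking orientations of virtual vector spaces, we obtain an orientation functor $O^{\rm top}$. It assigns to a class the orientations of its $KO$-pushforward.

**Proposition 4.** *There is a monoidal isomorphism $O^{\rm top}\circ\mathrm{Ad}\cong H\circ\kappa$ of functors on $\mathcal B(BU)$. There are finitely many, and we fix one.*

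*Proof.* Realifications have even index, so by Lemma 3 the two functors have the same $p$. Since $BU$ has no odd homology, Lemma 1 gives $\tilde\Omega_9(BU)=\eta\,\tilde\Omega_8(BU)$. By (1) the functors have the same $w$. They are therefore isomorphic.

Their ratio is an abelian extension of $\tilde\Omega_8(BU)$ by $\mathbb Z_2$, and the monoidal isomorphisms are its splittings. So it suffices to show that $\tilde\Omega_8(BU)$ is free of finite rank. By (2) this follows from $\tilde\Omega_7(BU)=0$.

The only Atiyah–Hirzebruch term in that degree is $H_6(BU;\mathbb Z_2)$, and the differentials $d_2$ into and out of it are dual to $\mathrm{Sq}^2$. Nothing survives, because $H^6$ has dimension three and
$$\mathrm{Sq}^2c_2=c_1c_2+c_3,\qquad \mathrm{Sq}^2c_1^3=c_1^4,\qquad \mathrm{Sq}^2c_3=c_1c_3.\qquad∎$$

## 3. Dirac operators with the derivative cut off

Choose a metric on $X$, with real spinor bundle $S$. Let $(W,\Phi)$ be a real cocycle with support $Z$. Let $\Phi$ act on $S\otimes W$ with the Koszul sign, so that it anticommutes with Clifford multiplication.

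Call a first order operator $P$ on $S\otimes W$ *admissible* if:

* it is odd and symmetric, with compactly supported coefficients;
* its symbol is $\rho$ times the Dirac symbol, where $\rho\ge0$ is smooth and $\rho>0$ on $Z$.

Admissible operators form a nonempty convex set. For $\hbar>0$ put
$$D=\Phi+\hbar P,$$
acting on $L^2(N)$ for a relatively compact open set $N\supset\operatorname{supp}P$. By Friedrichs' lemma, $D$ is essentially self-adjoint on $C^\infty_c(N)$ [HR, §10.2]. Let $F^\lambda$ be the spectral subspace on which $D^2<\lambda$, and let $\Pi^\lambda$ be the projection onto it.

**Lemma 5.** *Let these data depend smoothly on a parameter $t$ in a compact manifold, possibly with corners, with supports in a fixed compact subset of $N$. There is $c>0$ such that the following hold for all small $\hbar$ and $0<\lambda<c$.*

*(i) $F^\lambda$ is finite dimensional, and its elements vanish outside $\operatorname{supp}P$.*

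*(ii) The set of $(t,\hbar)$ at which $\lambda$ is not an eigenvalue of $D^2$ is open, and $\Pi^\lambda$ is norm continuous on it.*

*Proof.* Work locally in $t$, identifying the Hilbert spaces isometrically by bundle maps. Choose a compact set $K\subset N$ and $c>0$ with $\rho>0$ on $K$ and $\Phi^2\ge3c$ on $N\setminus K$. The operator $\Phi P+P\Phi$ has order zero. Once $\hbar\|\Phi P+P\Phi\|\le c$, we get
$$\|Du\|^2\ \ge\ \|\Phi u\|^2-c\|u\|^2\ \ge\ 2c\|u\|^2-3c\|u\|^2_{L^2(K)}.$$
So unit vectors of $F^c$ satisfy $\|u\|^2_{L^2(K)}\ge1/3$.

Since $D$ is elliptic near $K$, Rellich's lemma makes the restrictions of these vectors precompact in $L^2(K)$, locally uniformly in $(t,\hbar)$. Therefore, along a convergent sequence of parameters, *no sequence of unit vectors in the spaces $F^c$ tends weakly to zero*.

In particular $F^c$ is finite dimensional. Outside $\operatorname{supp}P$, an eigenvector in $F^c$ satisfies $\Phi u=\mu u$ with $\mu^2<c$, so it vanishes there. This proves (i).

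Let the parameters converge to a point where $\lambda$ is not an eigenvalue. The operators converge on a common core, so $\Pi_n^\lambda\to\Pi^\lambda$ strongly [RS, Theorems VIII.24–25]. If $\operatorname{rk}\Pi_n^\lambda>\operatorname{rk}\Pi^\lambda$ infinitely often, choose unit vectors $u_n\in\operatorname{im}\Pi_n^\lambda\cap\ker\Pi^\lambda$. Then
$$(u_n,w)=(u_n,(\Pi_n^\lambda-\Pi^\lambda)w)\to0\quad\text{for every }w,$$
a contradiction. So the ranks eventually agree, and the convergence is in norm. Applying this at two values just below and above $\lambda$ gives openness. ∎

The operator $D$ identifies the even and odd parts of $F^\lambda\ominus\ker D$. This gives the usual isomorphism of graded determinant lines $\det\ker D\cong\det F^\lambda$, which makes $\det\ker D$ a line bundle in families.

Let $O^{\rm an}(W)$ be its torsor of orientations for small $\hbar$, graded by the index. The metrics and the operators $P$ vary in contractible spaces, so by Lemma 5 it is canonically independent of them. The definition gives the following properties.

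* $O^{\rm an}$ takes direct sums to tensor products, with Koszul signs.
* It is canonically trivial if $\Phi$ is invertible, since then $F^c=0$. Hence it defines a double cover $O^{\rm an}_X$ of $\mathrm{Map}_c(X,\mathbb Z\times BO)$.
* It has a complex orientation if the cocycle is complex.
* It is *local*: it does not change when $X$ is replaced by a neighbourhood of $Z$. To see this, take $P$ supported in that neighbourhood.

The cover $O^{\rm top}_X$ has the same properties. Its complex orientations exist because $r:KU\to KO$ is a map of $KO$-modules.

**Proposition 6.** *There are isomorphisms $\mathrm{Ad}^*O_X^{\rm an}\cong\mathrm{Ad}^*O_X^{\rm top}$ over $\mathrm{Map}_c(X,BU)$, compatible with all open spin embeddings.*

*Proof.* A loop in $\mathrm{Map}_c(X,BO)$ is supported in the interior of a compact codimension zero submanifold. By locality we may replace $X$ by the double of this submanifold, and there take $\rho=1$. By (B), $O^{\rm an}_X$ and $O^{\rm top}_X$ have the same degree and the same monodromy.

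Let $R_X$ be the double cover of fibrewise isomorphisms between them. It has no monodromy. So direct sum makes $\pi_0R_X$ an abelian extension by $\mathbb Z_2$ of the group of rank zero classes in $KO_c(X)$.

The complex orientations lift $r$ to a map $\hat r$ with values in $\pi_0R_X$. Fix once a lift of the Bott class to $\pi_0R_{\mathbb R^8}$. Any two spin embeddings of $\mathbb R^8$ into a component of $X$ are isotopic, so this choice lifts $b$ to a homomorphism $\hat b$.

By Lemma 3, the element $\hat r(\psi(\xi))+\hat b(\kappa(\xi)^2)$ is an isomorphism $O_X^{\rm an}\cong O_X^{\rm top}$ over the component $\mathrm{Ad}\,\xi$. Pull it back to the component $\xi$. Every ingredient commutes with open spin embeddings. ∎

## 4. Serre duality

Now let $(X,\omega)$ be an analytic Calabi–Yau fourfold, with the spin structure given by $\omega$. Let $E$ be a perfect complex with compact support $Z$, and let $(V,A)$ be a model of $E$.

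By (C), $(V,v)$ is exact precisely off $Z$. A Hermitian metric therefore makes $(V,\phi=v+v^*)$ a cocycle.

On $\Omega^{0,*}(\mathrm{End}\,V)$ put $d=[A,\cdot\,]=d_0+d_1+\cdots$, where $d_i$ raises the form degree by $i$. Every $d_i$ except $d_1$ is a bundle map. This is a fine resolution of $R\mathcal Hom(E,E)$. So for any open $U\supset Z$, its complex $C_c^\infty(U)$ of compactly supported sections computes $\mathrm{Ext}^*(E,E)$. The Serre pairing is $\int\omega\wedge\mathrm{str}(xy)$.

### 4.1. The real structure

Put $s_k=(-1)^{k(k+1)/2}$ and
$$B(x,y)=s_{|x|}\int_X\omega\wedge\mathrm{str}(xy),$$
where $|x|$ is the total degree. Graded symmetry of the supertrace and Stokes' theorem give
$$B(x,y)=B(y,x),\qquad B(dx,y)=B(x,dy).\tag{4}$$

Choose a Hermitian metric on $X$. Define an antilinear bundle map $\sigma$ by $B(x,\sigma y)=(x,y)_{L^2}$. Rescale the metric conformally so that $|\omega|$ is the constant for which $\sigma$ is an isometry. Then (4) gives
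$$\sigma^2=1,\qquad d^*=\sigma d\sigma.$$

Since $s_{p+q}=s_ps_q(-1)^{pq}$, the map $\sigma$ is the tensor product of the corresponding real structures on $\Lambda^{0,*}$ and $\mathrm{End}\,V$. The real part of $\Lambda^{0,*}$ is the spinor bundle $S$, and $\sqrt2(\bar\partial+\bar\partial^*)$ has the Dirac symbol.

On an element $x:V^k\to V^l$ of $\mathrm{End}\,V$ we have
$$\sigma x=s_{l-k}(-1)^lx^*,\qquad (d_0+d_0^*)x=\phi x-(-1)^{l-k}x(v-v^*).$$
Substitute $x=s_ky$. Using $s_{l-k}=s_ls_k(-1)^{k+kl}$ and $s_{k-1}s_k=(-1)^k$, these become
$$y\mapsto(-1)^{k+l+kl}y^*,\qquad y\mapsto\phi y-(-1)^ly\phi.$$
These are the formulas (3). So the real part of $\Lambda^{0,*}\otimes\mathrm{End}\,V$ is $S\otimes\mathrm{Ad}\,V$, and $d_0+d_0^*=\Phi$.

### 4.2. Rescaling

Choose $\rho\in C^\infty_c(X)$ with $\rho\geq0$ and $Z\subset U:=\{\rho>0\}$.

Off $Z$ there is a bundle map $h_0$ of degree $-1$, graded-linear over forms, with $[d_0,h_0]=1$. Then $[d,h_0]=1+n$, where $n$ is a nilpotent bundle map commuting with $d$. Let $\chi$ vanish near $Z$ and equal 1 outside a compact subset of $U$. Put
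$$h=\chi h_0(1+n)^{-1},\qquad\theta=1-[d,h]=1-\chi-\bar\partial\chi\wedge h_0(1+n)^{-1}.$$
Both are bundle maps, and $\theta$ is a chain map with compact support in $U$.

Put $f=\hbar\rho$, and let $q$ denote the form degree. On $U$, conjugating $d$ by $f^{q-2}$ gives
$$\delta=f^{q-2}\,d\,f^{2-q}=\sum_{i\ge0}f^id_i+\bar\partial f\wedge(2-q).\tag{5}$$
The right side is smooth on all of $X$, and it equals $d_0$ outside $\operatorname{supp}\rho$. The conjugates $h'$ and $\theta'$ of $h$ and $\theta$ are polynomial in $f$, so they also extend smoothly.

Multiplication by $f^{q-2}$ preserves $B$, because paired form degrees add up to 4. Hence
$$\delta^2=0,\qquad[\delta,h']=1-\theta',\qquad B(\delta x,y)=B(x,\delta y),\qquad\delta^*=\sigma\delta\sigma.$$
These identities hold on all of $X$: they hold for $f+\varepsilon$ by conjugation, and we let $\varepsilon\to0$.

It follows that $D=\delta+\delta^*$ is real. It has the form $\Phi+\hbar P$, with $P$ admissible and polynomial in $\hbar$. Lemma 5 applies, with $\hbar\in[0,1]$ also serving as a parameter for $P$. In the rest of this section we complexify $F^\lambda$ and $\ker D$.

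**Lemma 7.** *For small $\hbar$, the space $F^\lambda$ is a $\delta$-subcomplex with cohomology $\ker D$. The map*
$$\Pi^\lambda f^{q-2}:(C_c^\infty(U),d)\to(F^\lambda,\delta)$$
*is a quasi-isomorphism. The induced isomorphism $\mathrm{Ext}^*(E,E)\cong\ker D$ preserves $B$.*

*Proof.* On test sections, $\delta$ and $\delta^*$ have orthogonal images, and $\|Du\|^2=\|\delta u\|^2+\|\delta^*u\|^2$. By closure the same holds on the domain of $D$. So $D^2$ preserves the total degree. The projection $\Pi^\lambda$ commutes with $D$ and with the degree, hence with $\delta$. Finite dimensional Hodge theory gives $H^*(F^\lambda)=\ker D$.

It remains to study the projection $H^*(C_c^\infty(U),\delta)\to\ker D$.

*Surjectivity.* Let $u\in\ker D$. It is $\delta$-closed, and it is smooth on $U$ by ellipticity. So $\theta'u\in C^\infty_c(U)$ is closed. The difference $u-\theta'u=\delta h'u$ is orthogonal to $\ker D$, because $h'u\in L^2$ and each element of $\ker D$ is a limit of test sections $u_n$ with $\delta^*u_n\to0$. Thus $\theta'u$ projects to $u$.

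*Injectivity.* Let $u\in C^\infty_c(U)$ be closed and orthogonal to $\ker D$. By Lemma 5, $D$ has closed range, so $u=Dw$ with $w$ smooth on $U$. The section $\delta^*w$ is orthogonal to both $u$ and $\delta w$, so it vanishes. Then $u=\delta w$, and
$$u=\theta'u+\delta h'u=\delta(\theta'w+h'u),\qquad\theta'w+h'u\in C_c^\infty(U).$$

*The pairing.* For $u,u'\in\ker D$ we have $B(\theta'u,\theta'u')=B(\theta'u,u')=B(u,u')$. The first equality holds because $\theta'u$ is a closed test section and $u'-\theta'u'$ is exact. The second holds because $\sigma u'\in\ker D$. ∎

### 4.3. The comparison

The form $B$ is real on the real part of $\ker D$. By Lemma 7, $Q$ is therefore real on the real line
$$\Lambda=\det\nolimits_{\mathbb R}(\ker D)^\sigma\subset\det\mathrm{Ext}^*(E,E).$$
So an orientation $o$ of $E$ maps $\Lambda$ onto $\mathbb R$ or onto $i\mathbb R$. Declare $o^{-1}(1)$, respectively $o^{-1}(i)$, to be positive. This defines a bijection
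$$O^\omega(E)\cong O^{\rm an}(\mathrm{Ad}\,V).\tag{6}$$

**Proposition 8.** *The bijection (6) is independent of the metrics, of $\rho$ and of $\hbar$. It is unchanged when $X$ is replaced by a neighbourhood of $Z$, or when an acyclic model is added to $V$. It is continuous for the fibres of a model of a family $\mathcal E$ over a disc $T$.*

*Proof.* We begin with continuity. After shrinking $T$, the supports lie in a fixed compact set, and we may use one $\rho$ and one $\hbar$. We may also assume that $\mathcal A$ is represented by a finite complex $G$ of free $\mathcal O_T$-modules of finite rank.

The complex $\mathcal A$ is also computed by $\mathrm{End}\,V$-valued $(0,*)$-forms on $T\times U$ with support proper over $T$. Since $G$ is free and these sheaves of forms are fine, the identification is given by a chain map from $G$ to such forms.

Restricting forms to the fibres gives chain maps $G_t\to C^\infty_c(U)$, smooth in $t$. They represent the base change isomorphisms $G_t\simeq R\mathrm{Hom}(\mathcal E_t,\mathcal E_t)$. Composing with $\Pi^\lambda f^{q-2}$ and using Lemmas 5 and 7, we obtain, locally in $t$, continuous quasi-isomorphisms $G_t\to F^\lambda_t$ of finite dimensional complexes. Hence the isomorphism $\det\mathcal A\cong\det F^\lambda$ is continuous.

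This isomorphism uses the trivialization of the determinant of the acyclic complex $F^\lambda\ominus\ker D$. That trivialization is $\det(\delta+k)$, from the even to the odd part, for any contraction $k$. Take $k=\delta^*D^{-2}$. On each eigenspace of $D^2$ it is then a positive multiple of $\det D$, which is the trivialization used in §3. So (6) is continuous.

The same argument applies when the metrics, $\rho$ and $\hbar$ vary, with forms supported in a fixed small neighbourhood of $Z$. These choices form a connected set, so (6) does not depend on them.

To pass to a neighbourhood of $Z$, take $\rho$ supported in it; then nothing changes. Adding an acyclic model adds to $\mathrm{End}\,V$ an orthogonal summand on which $\Phi$ is invertible, and this contributes nothing to $\ker D$. ∎

## 5. Proof of the theorem

**Step 1: cocycles.** Let $X$ be analytic. By Proposition 2 it has a flag structure natural at zero. By Propositions 4 and 6, any flag structure gives a section of
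$$\kappa^*H_X\cong\mathrm{Ad}^*O^{\rm top}_X\cong\mathrm{Ad}^*O^{\rm an}_X.\tag{7}$$
Thus $O^{\rm an}(\mathrm{Ad}\,V)$ is oriented, continuously in $V$, for all cocycles of rank zero.

A nonzero rank $m$ can occur only on a compact component. There, adding $\mathbb C^m$ (in odd degree if $m<0$) is an equivalence from rank $0$ to rank $m$, and
$$\mathrm{Ad}(V\oplus\mathbb C^m)=\mathrm{Ad}\,V\oplus r\,\mathrm{Hom}(\mathbb C^m,V)\oplus\mathbb R^{m^2}.$$
The second summand is complex. The third is oriented through (6) by the chosen orientation of the structure sheaf. This extends the section to all ranks.

**Step 2: objects.** By (6), each model of $E$ now gives an orientation of $E$. The group $\mathrm{Aut}(E)$ consists of the units of a finite dimensional complex algebra. It is connected, so it acts trivially on $O^\omega(E)$.

Let $V$ and $V'$ be two models, related by a quasi-isomorphism $g:V\to V'$. For $z\in\mathbb C$ put
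$$V_z=\mathrm{Cone}\big(V\oplus V'\xrightarrow{(zg,\;1-z)}V'\big)[-1].$$
The map $x\mapsto((1-z)x,-zgx)$ is a quasi-isomorphism $V\to V_z$. So the $V_z$ form a model of the constant family $E$ over $\mathbb C$. Up to acyclic summands, $V_0=V$ and $V_1=V'$. By Proposition 8, both models give the same orientation of $E$.

**Step 3: families.** We now have a pointwise section of $O^\omega$ for every family over a complex space, compatible with pullbacks and quasi-isomorphisms. Over a small disc, a family has a model by (C), so the section is continuous by Proposition 8.

Any two points of a connected complex space are joined by a chain of holomorphic discs. Apply this to connected open sets over which $O^\omega$ is trivial. It shows that the section is continuous over every base. Double covers do not see nilpotents or derived structure, so we have an orientation of $\mathcal M_X$.

If $X$ is algebraic, it suffices to consider families over schemes of finite type. By GAGA for proper supports, analytification preserves $\mathcal A$ and the Serre pairing, up to the real constant normalizing the trace. A continuous section of an étale double cover is algebraic, since its image is a union of connected components. This proves (a).

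**Step 4: canonicity and excision.** If $\kappa(\xi)=0$, then (7) uses the flag structure only on the component of the constant map in $\mathrm{Map}_c(X,K(\mathbb Z,4))$. There, a flag structure natural at zero is the unique section through the distinguished point. So the orientation does not depend on it.

Along an open embedding, a flag structure natural at zero restricts to one that is natural at zero. The isomorphisms (6) and (7) commute with this restriction; for (6), restrict a model of the extension by zero. So the induced orientations correspond under extension by zero. This proves (b). ∎
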